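\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem*{MTh}{Main Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\newenvironment{Proof}{{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.5truecm}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\title{Trace ideals and noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a two-sided noetherian domain, finitely generated as a complex algebra, that has no nontrivial idempotent ideals and has an indecomposable projective module which is not finitely generated. The main tool is a classification of the countably, but not finitely, generated projective modules over the enveloping algebra of $\sltwo(\C)$. We also show that, over a one-sided noetherian ring, every idempotent ideal is the trace of a projective module on each side. This answers a question of \'Alvarez, Herbera and P\v r\'\i hoda.
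\end{abstract}

\maketitle

Hyman Bass proved in 1963 that, over a commutative noetherian ring without nontrivial idempotents, a projective module is either finitely generated or free \cite{bass}. For noncommutative rings the natural obstruction is an idempotent ideal. Indeed, Whitehead \cite{whitehead} showed that each idempotent ideal of a noetherian ring is the trace of a projective module, and a nontrivial one yields infinitely generated projective modules that are not free. This leaves two basic questions about a two-sided noetherian ring $R$.
\begin{itemize}
\item[(A)] If $0$ and $R$ are the only idempotent ideals of $R$, is every projective $R$-module finitely generated or free?
\item[(B)] Is every indecomposable projective $R$-module finitely generated?
\end{itemize}

Linnell, Puninski and Smith \cite{LPS} settled (A) in the positive for integral group rings of polycyclic-by-finite groups. For integral group rings of finite groups, (B) was a problem of Linnell, and it was solved in the positive by P\v r\'\i hoda \cite{fair}. His method applies to all noetherian rings satisfying
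\begin{itemize}
\item[$(*)$] every sequence of ideals such that $I_{k+1}I_k=I_{k+1}$ for all $k$ is stationary,
\end{itemize}
and for these rings it gives a positive answer to both questions. They include the semilocal noetherian rings and the enveloping algebras of finite dimensional solvable complex Lie algebras. Question (B) also has a positive answer for module-finite algebras over commutative noetherian rings \cite{AHP}, and for the generalized Weyl algebras studied by P\v r\'\i hoda and Puninski \cite{PP}. As far as we know, both questions were open in general.

The standard noetherian ring failing $(*)$ is the enveloping algebra $U(\sltwo(\C))$. Herbera and P\v r\'\i hoda \cite{traces} constructed many projective modules over it and over similar algebras, but we are not aware of a classification.

A third question concerns one-sided chain conditions. An idempotent ideal of a right noetherian ring is the trace of a projective \emph{left} module. \'Alvarez, Herbera and P\v r\'\i hoda \cite{AHP} asked whether it can fail to be the trace of a projective \emph{right} module.

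We answer the three questions.

\begin{MTh} \emph{(Theorems~\ref{example}, \ref{classification} and \ref{symmetry})}
\begin{enumerate}
\item There is a finitely generated $\C$-algebra $R$ which is a right and left noetherian domain, whose only idempotent ideals are $0$ and $R$, and which has an indecomposable projective right module that is not finitely generated. So both (A) and (B) have a negative answer.
\item Let $U=U(\sltwo(\C))$, and let $V_n$ be its simple left module of dimension $n$. The assignment $P\mapsto (\dim P\otimes_UV_n)_{n\ge1}$ is a bijection from the isomorphism classes of countably, but not finitely, generated projective right $U$-modules onto the functions $m\colon\N\to\N_0\cup\{\infty\}$ such that $m(n)/n\to\infty$.
\item Every idempotent ideal of a right noetherian ring is the trace of a countably generated projective right module and of a countably generated projective left module.
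\end{enumerate}
\end{MTh}

The starting point is the recent paper \cite{HP} by Herbera and P\v r\'\i hoda. They show that an ideal $I$ contains no nonzero trace of a projective right module by proving a weak Nakayama Lemma for it: no nonzero finitely generated left ideal $J$ satisfies $IJ=J$ \cite[Proposition~3.5 and Corollary~3.6]{HP}. This explains why traces over endomorphism rings of uniserial modules are asymmetric. For (3) we observe that any ideal acquires this property in a suitable factor ring, and that a nonzero idempotent ideal of a right noetherian ring cannot have it.

For (1) we combine the same strategy of excluding traces from a maximal ideal with the other theme of \cite{HP}, which is that lifting modulo trace ideals produces unexpected modules. Here the lifting is done along an infinite descending chain of trace ideals of $U$, and it leads to (2). We then glue $U$ to an auxiliary algebra in such a way that a trace ideal annihilating one of the $V_n$ must annihilate all of them. The use of Milnor's pullbacks \cite{milnor} to impose equations on infinitely generated projective modules is taken from \cite{crelle,TAMS}.

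\medskip

Section~1 deals with the symmetry of traces. Section~2 gives general tools to construct and to compare countably generated projective modules, and in Section~3 we apply them to $U$. The auxiliary algebra is introduced in Section~4, and the example is built in Section~5.

Rings have an identity, and $\N=\{1,2,\dots\}$. Dimensions and unadorned tensor products are taken over $\C$, and all infinite dimensions are denoted by $\infty$.

\section{Traces over one-sided noetherian rings}

Let $P$ be a projective right module over a ring $R$, and set $P^*=\Hom_R(P,R)$. The \emph{trace} of $P$ is the ideal $\Tr_R(P)=\sum_{\lambda\in P^*}\lambda(P)$. It is idempotent and $P=P\Tr_R(P)$. Hence, for a left $R$-module $V$, we have $P\otimes_RV=0$ if and only if $\Tr_R(P)V=0$.

\begin{Prop}[\cite{whitehead}, Corollary~2.7 in \cite{traces}]\label{whitehead}
If $J$ is a finitely generated left ideal of a ring $R$ and $J^2=J$, then $JR$ is the trace of a countably generated projective right $R$-module.
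\end{Prop}

We give a name to the property that appears in \cite[Proposition~3.5]{HP}.

\begin{Def}
An ideal $I$ has the \emph{weak Nakayama property} if $0$ is the only finitely generated left ideal $J$ with $IJ=J$.
\end{Def}

\begin{Lemma}\label{factor}
Let $I$ be an ideal of a ring $R$. Let $T$ be the sum of all finitely generated left ideals $J$ such that $IJ=J$. Then $T$ is a two-sided ideal contained in $I$, and $I/T$ has the weak Nakayama property in $R/T$.
\end{Lemma}

\begin{Proof}
These left ideals lie in $I$, and their family is closed under finite sums and under right multiplication by elements of $R$. So $T$ is their directed union, and it is an ideal.

Let $J$ be a finitely generated left ideal with $J\subseteq IJ+T$. Then $J\subseteq IJ+J_1$ for some finitely generated left ideal $J_1=IJ_1$. It follows that $I(J+J_1)=J+J_1$, so that $J\subseteq T$.
\end{Proof}

\begin{Lemma}\label{nonakayama}
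Let $I$ be an idempotent ideal of a right noetherian ring $R$. If $I$ has the weak Nakayama property, then $I=0$.
\end{Lemma}

\begin{Proof}
Write $I=g_1R+\dots+g_nR$ and $g=(g_1,\dots,g_n)$. Since $I=I^2=\sum g_iI$, there is $A\in M_n(I)$ such that $g(1-A)=0$.

If a column $v\in R^n$ satisfies $v=Av$, then the left ideal $J$ generated by its entries satisfies $IJ=J$, and so $v=0$. Hence $1-A$ has zero right annihilator in the right noetherian ring $M_n(R)$. By a theorem of Goldie, an element of a right noetherian ring with zero right annihilator is regular, on both sides, modulo the prime radical; see \cite[\S4.1]{MR}. Therefore all the $g_i$ belong to the prime radical of $R$, which is nilpotent. As $I$ is idempotent, $I=0$.
\end{Proof}

\begin{Th}\label{symmetry}
Let $I$ be an idempotent ideal of a right noetherian ring $R$. Then $I$ is the trace of a countably generated projective right $R$-module and of a countably generated projective left $R$-module.
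\end{Th}

\begin{Proof}
The claim about left modules is the left-right dual of Proposition~\ref{whitehead}.

Let $T$ be as in Lemma~\ref{factor}. Lemma~\ref{nonakayama}, applied to $R/T$, gives $I=T$. So a finite set of generators of $I_R$ is contained in a finitely generated left ideal $J=IJ$. Then $JR=I$ and $J^2=JRJ=IJ=J$. Now Proposition~\ref{whitehead} applies.
\end{Proof}

\section{Constructing and comparing countably generated projective modules}

In this section $R$ is an arbitrary ring. Let $P$ be a projective right $R$-module, $L$ a left $R$-module and $\xi\in P\otimes_RL$. For $\lambda\in P^*$ we write $\lambda\xi=(\lambda\otimes1)(\xi)\in L$. The \emph{content} of $\xi$ is the submodule
\[c(\xi)=\{\lambda\xi\mid\lambda\in P^*\}\subseteq L.\]
If $(x_a,\lambda_a)_a$ is a dual basis of $P$, then almost all $\lambda_a\xi$ vanish and $\xi=\sum_ax_a\otimes\lambda_a\xi$. So $c(\xi)$ is finitely generated, and it is the smallest submodule $N$ of $L$ with $\xi\in P\otimes_RN$. For any homomorphism $\varphi\colon L\to L'$,
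\begin{equation}\label{content}
c((1\otimes\varphi)\xi)=\varphi(c(\xi)).
\end{equation}
In particular, a tuple $\bar p\in P^t=P\otimes_RR^t$ has a content, which is a submodule of ${}_RR^t$.

The next criterion is a standard back-and-forth argument; compare with the proof of the main result of \cite{radical}.

\begin{Lemma}\label{backforth}
Let $P$ and $Q$ be countably generated projective right $R$-modules. Assume that for any $t\ge0$, any $\bar p\in P^t$ and $\bar q\in Q^t$ with $c(\bar p)=c(\bar q)$, and any $p\in P$, there is $q\in Q$ with $c(\bar p,p)=c(\bar q,q)$. Assume also the same with $P$ and $Q$ interchanged. Then $P\cong Q$.
\end{Lemma}

\begin{Proof}
Using the two hypotheses alternately, we find generating sequences $(p_i)$ of $P$ and $(q_i)$ of $Q$ with $c(p_1,\dots,p_t)=c(q_1,\dots,q_t)$ for all $t$. Since $P^*$ separates the elements of $P$, a relation $\sum_{i\le t}p_ir_i=0$ holds if and only if $\sum_{i\le t}l_ir_i=0$ for all $(l_1,\dots,l_t)\in c(p_1,\dots,p_t)$. The same is true in $Q$. So both sequences satisfy the same relations, and $p_i\mapsto q_i$ defines an isomorphism.
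\end{Proof}

The following is a form of Whitehead's construction \cite{whitehead}, arranged so that tensor products are easy to compute.

\begin{Prop}\label{tower}
For $j\ge0$, let $F_j$ be a finitely generated free left $R$-module with a submodule $L_j$, and let $\theta_j\colon F_{j+1}\to F_j$ be a homomorphism such that
\[\theta_j(F_{j+1})=\theta_j(L_{j+1})=L_j.\]
Then $P=\varinjlim\Hom_R(F_j,R)$ is a countably generated projective right $R$-module. Moreover, for any left $R$-module $V$,
\[P\otimes_RV\cong\varinjlim\Hom_R(L_j,V),\]
and the maps of this direct system are injective.
\end{Prop}

\begin{Proof}
The maps $\theta_j$ and $\theta_j\theta_{j+1}$ have the same image, so $\theta_j=\theta_j\theta_{j+1}\beta_j$ for some $\beta_j\colon F_{j+1}\to F_{j+2}$. Hence, for every right module $X$, the inverse system $(X\otimes_RF_j)_j$ satisfies the Mittag-Leffler condition. Therefore the functor $\Hom_R(P,-)\cong\varprojlim(-\otimes_RF_j)$ is exact, and $P$ is projective.

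We have $P\otimes_RV\cong\varinjlim\Hom_R(F_j,V)$. The maps $L_{j+1}\subseteq F_{j+1}\to L_j\subseteq F_j$ interlace this system with $(\Hom_R(L_j,V))_j$, so both have the same limit. The last claim holds because $L_{j+1}\to L_j$ is onto.
\end{Proof}

\section{Projective modules over the enveloping algebra of \texorpdfstring{$\sltwo$}{sl2}}

Let $U=U(\sltwo(\C))$, with the usual generators $e,f,h$ and the Casimir element $\Omega=h^2+2h+4fe$. Let $V_n$ be the simple left $U$-module of dimension $n$, let $\mathfrak m_n$ be its annihilator, and set $V_0=0$. We use the following classical facts, for which we refer to \cite{dixmier,dixmierbook}.
\begin{itemize}
\item[(U1)] $U$ is a noetherian domain. Its prime ideals are $0$, the ideals $(\Omega-c)U$ for $c\in\C$, and the $\mathfrak m_n$. Moreover, $\Omega$ acts on $V_n$ as $n^2-1$, and $\bigcap_n\mathfrak m_n=0$.
\item[(U2)] Finite dimensional $U$-modules are direct sums of copies of the $V_n$, and $V_2\otimes V_n\cong V_{n-1}\oplus V_{n+1}$.
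\item[(U3)] Under the adjoint action, $U/(\Omega-c)U$ is a direct sum of pairwise non-isomorphic finite dimensional simple modules.
\item[(U4)] A simple $\C$-algebra of countable dimension has center $\C$.
\end{itemize}

For a projective right $U$-module $P$ and a finitely generated left $U$-module $L$, set
\[m_P(n)=\dim P\otimes_UV_n,\qquad\mu_L(n)=\dim\Hom_U(L,V_n).\]
If $P$ is generated by $d$ elements, then $m_P(n)\le dn$.

\subsection{Submodules of finite codimension.}

For a finite set $Z\subseteq\N$, let $I_Z=\bigcap_{n\in Z}\mathfrak m_n$, with $I_\emptyset=U$. Then $U/I_Z\cong\prod_{n\in Z}\End(V_n)$. So, for a finitely generated left module $L$, there is a natural decomposition
\[L/I_ZL=\bigoplus_{n\in Z}V_n\otimes L(n),\]
where $L(n)$ is a vector space of dimension $\mu_L(n)$. The submodules of $L/I_ZL$ correspond to families of subspaces of the $L(n)$.

\begin{Lemma}\label{idealsU}
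\begin{itemize}
\item[(i)] Every ideal of $U$ is either one of the $I_Z$, or it is contained in $(\Omega-c)U$ for some $c\in\C$.
\item[(ii)] The idempotent ideals of $U$ are $0$ and the $I_Z$.
\item[(iii)] Let $P$ be a projective right $U$-module that is not finitely generated. If $\mathfrak a$ is an ideal such that $P/P\mathfrak a$ is finitely generated, then $\mathfrak a$ is one of the $I_Z$.
\end{itemize}
\end{Lemma}

\begin{Proof}
By (U2), the $I_Z$ are exactly the ideals of finite codimension. As $U$ is noetherian, a product of such ideals has finite codimension. Since any ideal contains a product of prime ideals that contain it, (U1) gives $(i)$.

The ideal $I_Z^2$ has finite codimension and annihilates the same $V_n$ as $I_Z$, so it equals $I_Z$. Counting degrees shows that $\bigcap_r(\Omega-c)^rU=0$. Now $(ii)$ follows from $(i)$.

$(iii)$. Otherwise $P=X+P(\Omega-c)$ for some $c$ and some finitely generated submodule $X$. Then $P=X+P(\Omega-c)^r$ for all $r$. View $P$ as a direct summand of a free module. Almost all coordinate maps vanish on $X$, and each of these sends $P$ into $\bigcap_r(\Omega-c)^rU=0$. Thus $P$ is finitely generated, a contradiction.
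\end{Proof}

The point of the next lemma is that $s$ does not depend on $Z$.

\begin{Lemma}\label{generators}
Let $M$ be a left $U$-module generated by $g\ge1$ elements, and let $s=4g+1$. For any finite set $Z$ and any $b_1,\dots,b_s\in M$, there are $w_1,\dots,w_s\in I_ZM$ such that $I_ZM\subseteq\sum_iU(b_i+w_i)$.
\end{Lemma}

\begin{Proof}
First let $J$ be a left ideal of finite codimension. It contains nonzero polynomials $q_1(e)$, $q_2(f)$ and $q_3(h)$. Passing to the associated graded ring $\C[e,f,h]$, we see that the left ideal $J_0$ they generate has finite codimension. By (U2), $J/J_0$ is a direct summand of $U/J_0$, hence cyclic. So $J$ is generated by four elements. Filtering $U^g$ by the coordinates, we deduce that every submodule of finite codimension of $U^g$, and hence of $M$, is generated by $4g$ elements.

Let $M'=I_ZM+\sum_iUb_i$. Choose generators $a_1,\dots,a_{4g}$ of $M'$, and set $a_s=0$. The tuples $(a_i)$ and $(b_i)$ define homomorphisms $\alpha,\beta\colon U^s\to M'$, and both induce epimorphisms $(U/I_Z)^s\to M'/I_ZM$. For each $n\in Z$ these correspond to two linear maps from $\C^{sn}$ onto a space of dimension at most $4gn<sn$. Two such maps differ by an element of $SL_{sn}(\C)$.

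Since $s\ge2$, the subgroup $\prod_{n\in Z}SL_{sn}(\C)$ of $GL_s(U/I_Z)$ is generated by elementary $s\times s$ matrices over $U/I_Z$, and these lift to $GL_s(U)$. So there is an automorphism $\gamma$ of $U^s$ such that $\alpha\gamma-\beta$ has image in $I_ZM$. As $\alpha\gamma$ is onto, we can take as $w_i$ the images of the basis vectors under $\alpha\gamma-\beta$.
\end{Proof}

\subsection{Lifting along the ideals \texorpdfstring{$I_Z$}{IZ}.}

\begin{Prop}\label{existence}
Let $m\colon\N\to\N_0\cup\{\infty\}$ be such that $m(n)/n\to\infty$. Then $m=m_P$ for some countably generated projective right $U$-module $P$.
\end{Prop}

\begin{Proof}
We construct data as in Proposition~\ref{tower}, with $F_j=U^{d_j}$ for integers $0=d_0<d_1<\cdots$, such that
\begin{equation}\label{mu}
\mu_{L_j}(n)=\min\{m(n),d_jn\}\quad\text{for all }n.
\end{equation}
Then $m_P(n)=\sup_j\mu_{L_j}(n)=m(n)$, as wanted.

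Start with $L_0=F_0=0$. Given $L_j$, choose $d=d_{j+1}>d_j$ such that there is an epimorphism $\theta_j$ from $F=F_{j+1}=U^d$ onto $L_j$. The set $Z=\{n\mid m(n)<dn\}$ is finite. For $n\in Z$, the induced map $F(n)\to L_j(n)$ is onto, and
\[\dim L_j(n)\le m(n)<dn=\dim F(n).\]
So there is a subspace $W_n\subseteq F(n)$ of dimension $m(n)$ that maps onto $L_j(n)$. Define $L_{j+1}$ by $I_ZF\subseteq L_{j+1}\subseteq F$ and $L_{j+1}/I_ZF=\bigoplus_{n\in Z}V_n\otimes W_n$. Then $\theta_j(L_{j+1})$ contains $\theta_j(I_ZF)=I_ZL_j$ and maps onto $L_j/I_ZL_j$, so it equals $L_j$.

Let $Z'\supseteq Z$ be finite. Since $I_{Z'}$ is idempotent and $I_{Z'}F\subseteq L_{j+1}$, we have $I_{Z'}L_{j+1}=I_{Z'}F$. Hence, for $n\in Z'$, the number $\mu_{L_{j+1}}(n)$ is the multiplicity of $V_n$ in $L_{j+1}/I_{Z'}F$. This is $m(n)$ if $n\in Z$, and $dn$ otherwise. So (\ref{mu}) holds for $j+1$.
\end{Proof}

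\subsection{Uniqueness.}

The first lemma uses a maximality argument in the spirit of \cite{bass}.

\begin{Lemma}\label{almostonto}
Let $P$ be a projective right $U$-module that is not finitely generated, and let $K$ be a submodule such that $P/K$ is finitely generated. For any $s\ge1$ there are a homomorphism $\lambda\colon P\to U^s$ and a finite set $Z$ such that $I_Z^{\oplus s}\subseteq\lambda(K)$.
\end{Lemma}

\begin{Proof}
Choose $\lambda\colon P\to U^s$ with $\lambda(K)$ maximal, and a finite set $X\subseteq K$ such that $\lambda(X)$ generates $\lambda(K)$. Truncating a dual basis, we get an endomorphism $\varphi$ of $P$ with finitely generated image that fixes each element of $X$.

Let $K'=K\cap\Ker\lambda\cap\Ker\varphi$. As $U$ is noetherian, $P/K'$ is finitely generated. The ideal $\mathfrak a=\sum_{\nu\in P^*}\nu(K')$ satisfies $K'\subseteq P\mathfrak a$. By Lemma~\ref{idealsU}(iii), $\mathfrak a=I_Z$ for some $Z$.

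Let $\nu\colon P\to U^s$ be any homomorphism. Then $\lambda'=\lambda+\nu(1-\varphi)$ agrees with $\lambda$ on $X$, so $\lambda'(K)=\lambda(K)$ by maximality. Since $\lambda'$ agrees with $\nu$ on $K'$, we get $\nu(K')\subseteq\lambda(K)$. Hence $\mathfrak a^{\oplus s}\subseteq\lambda(K)$.
\end{Proof}

Now we prove an analogue of Gasch\"utz's lemma on lifting generators of finite groups \cite{gaschutz}.

\begin{Prop}\label{lifting}
Let $P$ be a projective right $U$-module that is not finitely generated. Let $\pi\colon L'\to L$ be an epimorphism of finitely generated left $U$-modules, and assume that $\mu_{L'}(n)\le m_P(n)$ for all $n$. Then any $\xi\in P\otimes_UL$ with $c(\xi)=L$ has a preimage $\xi'\in P\otimes_UL'$ with $c(\xi')=L'$.
\end{Prop}

\begin{Proof}
Let $N=\Ker\pi$. Let $L'$ be generated by $g\ge1$ elements, and set $s=4g+1$. Choose $\nu_1,\dots,\nu_t\in P^*$ such that the $\nu_j\xi$ generate $L$. Apply Lemma~\ref{almostonto} to $K=\bigcap_j\Ker\nu_j$ to obtain $\lambda=(\lambda_1,\dots,\lambda_s)$ and $Z$.

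\emph{Step 1. There is a preimage $\eta$ of $\xi$ such that $c(\eta)+I_ZL'=L'$.} An element of
\[P\otimes_UL'/I_ZL'=\bigoplus_{n\in Z}(P\otimes_UV_n)\otimes L'(n)\]
is a family of linear maps $L'(n)^*\to P\otimes_UV_n$. Its content is the whole module if and only if all these maps are injective. In the same way, $\xi$ gives injective maps defined on the subspaces $L(n)^*\subseteq L'(n)^*$. They have injective extensions to $L'(n)^*$, because $\mu_{L'}(n)\le m_P(n)$.

The family of these extensions differs from the family given by an arbitrary preimage of $\xi$ by an element of $P\otimes_U\Ker(L'/I_ZL'\to L/I_ZL)$. As $N$ maps onto this kernel, we get $\eta$ by correcting that preimage with an element of $P\otimes_UN$.

\emph{Step 2. Construction of $\xi'$.} Let $N_0=\sum_jU\nu_j\eta$ and $M=L'/N_0$. Since $\pi(N_0)=L$, the map $N\to M$ is onto. Let $b_i\in M$ be the class of $\lambda_i\eta$, and let $w_i\in I_ZM$ be given by Lemma~\ref{generators}. As $I_Z$ is idempotent, $w_i$ is the class of a finite sum $\sum_ka_{ik}n_{ik}$ with $a_{ik}\in I_Z$ and $n_{ik}\in I_ZN$. Choose $p_{ik}\in K$ such that $\lambda_i(p_{ik})=a_{ik}$ and $\lambda_l(p_{ik})=0$ for $l\ne i$. Set
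\[\xi'=\eta+\sum_{i,k}p_{ik}\otimes n_{ik}.\]
This is a preimage of $\xi$.

Since $\nu_j\xi'=\nu_j\eta$, we have $N_0\subseteq c(\xi')$. The class of $\lambda_i\xi'$ in $M$ is $b_i+w_i$, so $c(\xi')/N_0$ contains $I_ZM$. Hence $I_ZL'\subseteq c(\xi')$. Finally, $\xi'$ and $\eta$ have the same image in $P\otimes_UL'/I_ZL'$, so that $c(\xi')+I_ZL'=L'$ by (\ref{content}). Therefore $c(\xi')=L'$.
\end{Proof}

\begin{Th}\label{classification}
The assignment $P\mapsto m_P$ is a bijection from the isomorphism classes of countably, but not finitely, generated projective right $U$-modules onto the functions $m\colon\N\to\N_0\cup\{\infty\}$ such that $m(n)/n\to\infty$.
\end{Th}

\begin{Proof}
Let $P$ be such a module, and let $s\ge1$. Lemma~\ref{almostonto}, with $K=P$, gives a map $P\to U^s$ that induces an epimorphism $P\otimes_UV_n\to V_n^s$ for all $n$ outside a finite set. So $m_P(n)/n\to\infty$. Conversely, any function with this property is realized by Proposition~\ref{existence}, and its growth prevents the module from being finitely generated.

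Let $Q$ be another such module, with $m_Q=m_P$. We check the hypothesis of Lemma~\ref{backforth}. Let $\bar p\in P^t$ and $\bar q\in Q^t$ have the same content $L$. Let $p\in P$, and set $L'=c(\bar p,p)$. The projection $U^{t+1}\to U^t$ maps $L'$ onto $L$. By (\ref{content}), the linear map
\[\Hom_U(L',V_n)\to P\otimes_UV_n,\qquad\varphi\mapsto(1\otimes\varphi)(\bar p,p),\]
is injective. Hence $\mu_{L'}\le m_P=m_Q$. By Proposition~\ref{lifting}, $\bar q\in Q\otimes_UL$ has a preimage in $Q\otimes_UL'\subseteq Q^{t+1}$ with content $L'$, and this preimage has the form $(\bar q,q)$. By symmetry, Lemma~\ref{backforth} applies and $P\cong Q$.
\end{Proof}

We shall use the theorem through the following consequence. Let $S=\End(V_2)\otimes U$, and let $\Delta\colon U\to S$ be the algebra homomorphism given by $\Delta(x)=x_{V_2}\otimes1+1\otimes x$ for $x\in\sltwo(\C)$.

\begin{Cor}\label{fibonacci}
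Let $W$ be the right $\End(V_2)$-module of length $3$. There is a projective right $U$-module $P$, not finitely generated, such that $m_P(1)=1$ and
\[P\otimes_US\cong W\otimes P\]
as right $S$-modules, where $S$ is a left $U$-module through $\Delta$.
\end{Cor}

\begin{Proof}
Define $m(0)=0$, $m(1)=1$ and $m(n+1)=3m(n)-m(n-1)$. By induction, $m(n+1)\ge2m(n)$. So there is a countably generated projective module $P$, not finitely generated, with $m_P(n)=m(n)$ for all $n\ge1$.

The functor $X\mapsto X'=X\otimes_S(V_2\otimes U)$ is a Morita equivalence between right $S$-modules and right $U$-modules, and $X'\otimes_UV_n\cong X\otimes_S(V_2\otimes V_n)$. For $X=P\otimes_US$ this space has dimension $m(n-1)+m(n+1)$, by (U2). For $X=W\otimes P$ it has dimension $3m(n)$. These numbers agree and grow exponentially. By Theorem~\ref{classification}, the two modules are isomorphic.
\end{Proof}

\section{Trace ideals of a generalized Weyl algebra}

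Let $D=\C[z,t]$, and let $\sigma$ be the automorphism given by $\sigma(z)=z$ and $\sigma(t)=t-z$. For $j\in\Z$, set $u_j=1+zt+jz^2$, so that $\sigma(u_j)=u_{j-1}$. Let $G$ be the algebra generated over $D$ by $X$ and $Y$, with relations
\[Xd=\sigma(d)X,\quad dY=Y\sigma(d)\quad(d\in D),\qquad YX=u_0u_2,\qquad XY=u_{-1}u_1.\]
This is the generalized Weyl algebra $D(\sigma,u_0u_2)$ of Bavula \cite{bavula}. It is free over $D$ with basis $1,X^i,Y^i$, for $i\ge1$. The element $z$ is central, and
\[G/zG\cong\C[t,X^{\pm1}],\qquad\bigcap_rz^rG=0.\]

Let $G_1=G/(z-1)G$, and let $w$ be the class of $u_0$. Then $G_1$ is the generalized Weyl algebra over $\C[w]$ with $\sigma(w)=w-1$ and $YX=w(w+2)$. It has a simple module with basis $v_0,v_1$, given by
\[wv_0=-v_0,\quad wv_1=0,\qquad Xv_0=v_1,\quad Xv_1=0,\qquad Yv_0=0,\quad Yv_1=-v_0.\]
The assignment $e\mapsto X$, $f\mapsto-Y$, $h\mapsto2w+1$ defines an onto homomorphism $U\to G_1$ that sends $\Omega$ to $3$. So the module above is $V_2$ and, by (U1), its annihilator is the only maximal ideal of $G_1$.

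We obtain two onto homomorphisms
\[\pi_0\colon G\to\C,\qquad\pi_1\colon G\to G_1\to\End(V_2),\]
where $\pi_0(z)=\pi_0(t)=0$ and $\pi_0(X)=\pi_0(Y)=1$. Their kernels behave in opposite ways with respect to trace ideals, as do the two maximal ideals in \cite[Corollary~3.6]{HP}.

\begin{Prop}\label{tracesG}
Let $T\ne G$ be an idempotent ideal of $G$.
\begin{itemize}
\item[(i)] If $T+zG\ne G$, and in particular if $\pi_0(T)=0$, then $T=0$.
\item[(ii)] $\pi_1(T)=0$.
\end{itemize}
\end{Prop}

\begin{Proof}
We use that a proper idempotent ideal of a commutative noetherian domain is zero.

$(i)$. The image of $T$ in $G/zG$ is zero. Hence $T=T^r\subseteq z^rG$ for all $r$, and $T=0$.

$(ii)$. Let $\mathfrak n$ be a maximal ideal containing $T$. By (U4), $z-c\in\mathfrak n$ for some $c\in\C$. In view of $(i)$, we may assume that $c\neq0$.

The elements $z^{-2}u_0$, $X$ and $z^{-4}Y$ satisfy the defining relations of $G_1$, and they give an isomorphism $G[z^{-1}]\cong\C[z^{\pm1}]\otimes G_1$. Let $\psi\colon G\to\C[z^{\pm1}]\otimes\End(V_2)$ be the resulting homomorphism. Its specialization at $z=1$ is $\pi_1$. Its specialization at $z=c$ has kernel $\mathfrak n$, because $G/(z-c)G\cong G_1$ has only one maximal ideal. So $\psi(T)$ generates a proper idempotent ideal of $M_2(\C[z^{\pm1}])$. Therefore $\psi(T)=0$, and then $\pi_1(T)=0$.
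\end{Proof}

\begin{Lemma}\label{Q}
There is a finitely generated projective right $G$-module $Q$ such that $\dim Q\otimes_G\C=1$ and $\dim Q\otimes_GV_2=3$, where $G$ acts through $\pi_0$ and $\pi_1$, respectively.
\end{Lemma}

\begin{Proof}
Set $\alpha=1-zt-t^2/2$ and $\beta=t^2/2$. Then $\alpha u_0+\beta u_2=1$. This identity and the defining relations show that
\[\varepsilon=\begin{pmatrix}\alpha u_0&\alpha\beta Y\\ X&\sigma(\beta u_2)\end{pmatrix}\in M_2(G)\]
is idempotent. The rank of a complex idempotent matrix is the sum of its diagonal entries, so $\pi_0(\varepsilon)$ has rank $1$.

Let $a(w)$ and $b(w)$ be the images of $\alpha u_0$ and $\beta u_2$ in $\C[w]$. Then $a+b=1$, $a(0)=0$ and $b(-2)=0$. The diagonal entries of $\varepsilon$ act on $V_2$ as $a(w)$ and $b(w-1)$, and the eigenvalues of $w$ are $-1$ and $0$. So the rank of $\varepsilon$ on $V_2\oplus V_2$ is
\[a(-1)+a(0)+b(-2)+b(-1)=1.\]
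Hence $Q=(1-\varepsilon)G^2$ is as required.
\end{Proof}

\section{An infinitely generated indecomposable projective module via a pullback}

Let $A=G\otimes U$. It is a generalized Weyl algebra over the noetherian domain $U[z,t]$, defined by a nonzero central element. So it is a right and left noetherian domain \cite{bavula}. Consider the homomorphisms
\[\rho_0=\pi_0\otimes1\colon A\to U,\qquad\rho_1=\pi_1\otimes1\colon A\to S=\End(V_2)\otimes U.\]
Our ring is
\[R=\{r\in A\mid\rho_1(r)=\Delta(\rho_0(r))\}.\]
It fits into the pullback diagram
\begin{equation}\label{square}
\begin{tikzcd}[column sep=large]
R\rar[hook]\dar[swap]{\rho_0}&A\dar{(\rho_0,\rho_1)}\\
U\rar{(1,\Delta)}&U\times S.
\end{tikzcd}
\end{equation}
As $\Ker\pi_0$ and $\Ker\pi_1$ are different maximal ideals of $G$, the vertical maps are onto. They have the same kernel $J$, which is an ideal of both $R$ and $A$. We view each $V_n$ as a left $R$-module through $\rho_0$.

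\subsection{Finiteness conditions.}

\begin{Prop}\label{noetherian}
$R$ is a right and left noetherian domain, and it is a finitely generated $\C$-algebra.
\end{Prop}

\begin{Proof}
Being a subring of $A$, it is a domain. If $u\in U$ has degree $d$, then $\Delta(u)-1\otimes u$ only involves elements of $U$ of degree less than $d$. By induction on the degree, $\End(V_2)\otimes1$ generates $S$ as a right and as a left $\Delta(U)$-module. So $A/J$ is finitely generated on both sides over $R/J\cong U$. Since $J\subseteq R$, also $A$ is finitely generated on both sides over $R$.

Let $H$ be a right ideal of $R$, so that $HJ\subseteq H\subseteq HA$. The right ideal $HJ$ of $A$ is finitely generated over $A$, hence over $R$. The module $HA/HJ$ is finitely generated over $A/J$, hence noetherian over $R/J$. Thus $H/HJ$ is finitely generated, and so is $H$. The argument for left ideals is symmetric.

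Write $A=\sum_{l=1}^ka_lR$ with $a_1=1$, and let $x_1,\dots,x_q$ generate $A$ as an algebra. Write each $x_ia_j$ as $\sum_la_lr_{ijl}$, and let $R_0\subseteq R$ be the subalgebra generated by the $r_{ijl}$. Then $\sum_la_lR_0$ is a left ideal of $A$ containing $1$, so it equals $A$. If $y_1,\dots,y_p$ generate $J_A$, then $J=\sum_{i,l}y_ia_lR_0$. Hence $R$ is generated by $R_0$, the elements $y_ia_l\in J$, and preimages of $e,f,h$.
\end{Proof}

\subsection{The idempotent ideals of \texorpdfstring{$R$}{R}.}

\begin{Lemma}\label{maximal}
Every maximal ideal $\mathfrak M$ of $A$ contains $G\otimes\mathfrak m$ for some maximal ideal $\mathfrak m$ of $U$.
\end{Lemma}

\begin{Proof}
By (U4), $\Omega-c\in\mathfrak M$ for some $c\in\C$. If $\overline U=U/(\Omega-c)U$ is simple we are done. Otherwise, by Lemma~\ref{idealsU}(i), $c=n^2-1$ for some $n$, and the image of $\mathfrak m_n$ is the only nontrivial ideal of $\overline U$.

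Let $\overline G=G/(\mathfrak M\cap G)$. The image $\overline{\mathfrak M}$ of $\mathfrak M$ in $\overline G\otimes\overline U$ is a maximal ideal, and it is nonzero because this algebra is not simple. It is stable under the adjoint action of $\sltwo(\C)$. By (U3), it contains a nonzero element of the form $g\otimes u$. So it contains the product of the ideals generated by $g\otimes1$ and by $1\otimes u$. Since $g\otimes1\notin\overline{\mathfrak M}$, we get $1\otimes u\in\overline{\mathfrak M}$. Therefore $G\otimes\mathfrak m_n\subseteq\mathfrak M$.
\end{Proof}

\begin{Prop}\label{noidempotent}
The only idempotent ideals of $R$ are $0$ and $R$.
\end{Prop}

\begin{Proof}
Let $T$ be an idempotent ideal of $R$. Then $ATA$ is an idempotent ideal of $A$. If $\mathfrak m$ is a maximal ideal of $U$, then $U/\mathfrak m$ is simple with center $\C$. So the image of $ATA$ in $G\otimes U/\mathfrak m$ has the form $T_{\mathfrak m}\otimes U/\mathfrak m$, for an idempotent ideal $T_{\mathfrak m}$ of $G$.

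Assume first that $TV_n=0$ for some $n\ge1$. Then $\pi_0(T_{\mathfrak m_n})=0$, and Proposition~\ref{tracesG}(i) gives $T_{\mathfrak m_n}=0$. That is, $T\subseteq G\otimes\mathfrak m_n$. So $T$ annihilates the module $V_2\otimes V_n$, on which $A$ acts through $\rho_1$. By the definition of $R$ and (U2), this is $V_{n-1}\oplus V_{n+1}$ as an $R$-module. Repeating the argument, we find that $T\subseteq G\otimes\mathfrak m_j$ for all $j\ge1$. By (U1), $T=0$.

Assume now that $TV_n\ne0$ for all $n\ge1$. By Lemma~\ref{idealsU}(ii), $\rho_0(T)=U$. So there is $r\in T$ with $\rho_0(r)=1$. Then also $\rho_1(r)=1$, and $1-r\in J$.

Suppose that $ATA\ne A$. By Lemma~\ref{maximal}, $T_{\mathfrak m}\ne G$ for some $\mathfrak m$, and then $\pi_1(T_{\mathfrak m})=0$ by Proposition~\ref{tracesG}(ii). This means that $\rho_1(T)\subseteq\End(V_2)\otimes\mathfrak m$, which contradicts $\rho_1(r)=1$. Therefore $ATA=A$, and
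\[(1-r)^2\in J(ATA)J=JTJ\subseteq T.\]
As $r\in T$, it follows that $1\in T$.
\end{Proof}

\subsection{The projective module.}

Milnor's theorem \cite[Theorems~2.1 and 2.3]{milnor} holds for projective modules of any size; see also \cite{TAMS}. For the diagram (\ref{square}) it says the following. If $P_1$ is a projective right $A$-module, $P_2$ is a projective right $U$-module, and
\[P_1\otimes_A(U\times S)\cong P_2\otimes_U(U\times S)\]
as right $U\times S$-modules, then there is a projective right $R$-module $\widetilde P$ with $\widetilde P\otimes_RA\cong P_1$ and $\widetilde P\otimes_RU\cong P_2$.

\begin{Th}\label{example}
The ring $R$ is a finitely generated $\C$-algebra and a right and left noetherian domain whose only idempotent ideals are $0$ and $R$. It has an indecomposable projective right module that is not finitely generated.
\end{Th}

\begin{Proof}
The first part is contained in Propositions~\ref{noetherian} and \ref{noidempotent}.

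Let $P$ and $W$ be as in Corollary~\ref{fibonacci}, and let $Q$ be as in Lemma~\ref{Q}. Then $Q\otimes_G\C\cong\C$ and $Q\otimes_G\End(V_2)\cong W$. Hence the projective right $A$-module $P_1=Q\otimes P$ satisfies
\[P_1\otimes_AU\cong P,\qquad P_1\otimes_AS\cong W\otimes P\cong P\otimes_US.\]
By Milnor's theorem, with $P_2=P$, there is a projective right $R$-module $\widetilde P$ such that $\widetilde P\otimes_RU\cong P$. It is not finitely generated, because $P$ is not.

Suppose that $\widetilde P=P'\oplus P''$. Since $\dim\widetilde P\otimes_RV_1=m_P(1)=1$, we may assume that $P'\otimes_RV_1=0$. Then $\Tr_R(P')$ is an idempotent ideal that annihilates $V_1$. By Proposition~\ref{noidempotent} it is zero, and so $P'=0$. This shows that $\widetilde P$ is indecomposable.
\end{Proof}

\begin{Remark}
Every nonzero projective right or left $R$-module is a generator, so $R$ is $p$-connected in the terminology of \cite{bass}. Still, $\widetilde P$ is neither finitely generated nor free, and it has no nonzero finitely generated direct summand. In view of \cite{fair}, $R$ does not satisfy $(*)$.

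The failure of $(*)$ alone does not produce such a module. Any function as in Theorem~\ref{classification} is the sum of two functions of the same kind. Together with Kaplansky's theorem that projective modules are direct sums of countably generated ones, this shows that all indecomposable projective $U$-modules are finitely generated.
\end{Remark}

\end{document}
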